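\documentclass[10pt]{amsart}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\sP}{s_{\mathrm P}}
\newcommand{\sexi}{s_{\mathrm C}^{\mathrm{ex}}}
\newcommand{\snec}{s_{\mathrm C}^{\mathrm{nec}}}
\newcommand{\sord}{s_{\mathrm C}^{\mathrm{ord}}}
\newcommand{\sout}{s_{\mathrm C}^{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\subjclass[2020]{35K57, 35C07, 92D40}
\keywords{Traveling waves; plant--consumer models; maximal wave speed; order of invasion; disconnected speed set.}

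\begin{document}

\title[Exact propagation windows and speed gaps]{Exact Propagation Windows and Speed Gaps in Degenerate Plant--Consumer Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fronts along which $N$ competing plants and their $N$ consumers colonize empty space. Chen, Hsiao, Hung, Li and Wang proved $(\sP,\sexi)\subseteq\cS\subseteq[\sP,\snec)$ for the set $\cS$ of admissible speeds and left its determination open. Without any restriction on the consumption rates, we prove $[\sP,\sord)\subseteq\cS\subseteq[\sP,\sout)$. Here $\sord>\sexi$ is an explicit max--min over the orders in which the plants can arrive, and $\sout\le\snec$ is also explicit. We show that $\cS=[\sP,\sord)$ when the competition graph is acyclic, and also when competition is weak and direct effects dominate indirect ones. No threshold description holds in general: $\cS$ can be disconnected for $N=3$, and it can have arbitrarily many components for large $N$.
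\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

When vegetation recolonizes bare ground, the animals that feed on it must follow a moving resource. Studies of primary succession show that herbivores can shape such an invasion \cite{FB,OL}. The same issue arises in savannas, where grass and trees compete and each supports its own consumer \cite{CHW}. With several plants a new effect appears. An early plant meets little competition and reaches a high density, so its consumer can follow a faster front. This suggests the question:
\begin{quote}
How does the order of arrival of the plants determine the speeds at which the whole community can advance?
\end{quote}

We work with the model of Chen, Hsiao, Hung, Li and Wang \cite{CHHLW}, which extends the four-species model of \cite{CHW}:
\begin{equation}\label{pde}
\left\{\begin{aligned}
\partial_tu_i&=d_i\partial_{xx}u_i+r_iu_i\Big(1-u_i-\kappa_iv_i-\sum_jb_{ij}u_j\Big),\\
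\partial_tv_i&=D_i\partial_{xx}v_i+e_iv_i(u_i-v_i),
\end{aligned}\right.\qquad i\in[N]:=\{1,\dots,N\}.
\end{equation}
The constants $d_i,D_i,r_i,e_i,\kappa_i$ are positive, and the competition matrix $B=(b_{ij})$ is nonnegative with zero diagonal. The matrix $K$ of \cite{CHHLW} is $B+\operatorname{diag}(\kappa_i)$. That paper assumes $\|K\|_\infty<1$. We assume throughout only that
\begin{equation}\label{H}
\|B\|_\infty:=\max_i\sum_jb_{ij}<1.
\end{equation}
For $J\subseteq I\subseteq[N]$, the community formed by the plants in $I$ and the consumers in $J$ has a unique positive equilibrium (Appendix~\ref{appA}). Its plant densities $u^{I,J}$ solve
\begin{equation}\label{equil}
\big(1+\kappa_i\mathbf 1_J(i)\big)u_i+\sum_{j\in I}b_{ij}u_j=1,\qquad i\in I,
\end{equation}
and $v_j=u_j$ for $j\in J$. The coexistence state is $E^*=(u^*,u^*)$, where $u^*=u^{[N],[N]}$.

A solution of \eqref{pde} of the form $(U,V)(\xi)$, $\xi=x+st$, satisfies
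\begin{equation}\label{tw}
\left\{\begin{aligned}
d_iU_i''-sU_i'&+r_iU_i\Big(1-U_i-\kappa_iV_i-\sum_jb_{ij}U_j\Big)=0,\\
D_iV_i''-sV_i'&+e_iV_i(U_i-V_i)=0.
\end{aligned}\right.
\end{equation}
By a \emph{wave} we mean a strictly positive solution of \eqref{tw} that tends to $0$ at $-\infty$ and to $E^*$ at $+\infty$. Let $\cS$ be the set of speeds of waves, and put
\[
s_i:=2\sqrt{D_ie_i},\qquad \sigma_i:=1-\kappa_i-\sum_jb_{ij},\qquad
\sP:=\max_i2\sqrt{d_ir_i},\qquad \snec:=\min_is_i .
\]
The main result of \cite{CHHLW} is that, if $\|K\|_\infty<1$, then
\[
(\sP,\sexi)\subseteq\cS\subseteq[\sP,\snec),\qquad \sexi:=\min_is_i\sqrt{\sigma_i}.
\]
That paper also exhibits one wave faster than $\sexi$. It leaves open whether $\sP\in\cS$, whether $\cS$ is an interval, and which speeds in $[\sexi,\snec)$ are admissible.

To address these questions we introduce
\[
w_i(I):=u_i^{I,\,I\setminus\{i\}}\ \ge\ 1-\sum_{j\in I}b_{ij},\qquad i\in I.
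\]
This is the density of plant $i$ in the community $I$ when only its own consumer is missing. With $\pi$ running over the permutations of $[N]$ and $\sigma_j^+:=\max\{\sigma_j,0\}$, define
\begin{align}
\sord&:=\max_\pi\ \min_{k\in[N]}\ s_{\pi(k)}\sqrt{w_{\pi(k)}\big(\{\pi(1),\dots,\pi(k)\}\big)},\label{sord}\\
\sout&:=\min_{\varnothing\ne I\subseteq[N]}\ \max_{i\in I}\ s_i\Big(1-\sum_{j\in I}b_{ij}\sigma_j^+\Big)^{1/2}.\label{sout}
\end{align}
Our first theorem improves both bounds of \cite{CHHLW} and includes the critical speed.

\begin{theorem}[Inner and outer windows]\label{T1}
Under \eqref{H},
\begin{equation}\label{window}
\boxed{[\sP,\sord)\subseteq\cS\subseteq[\sP,\sout)}
\end{equation}
and $\min_is_i\sqrt{\sigma_i+\kappa_i}\le\sord\le\sout\le\snec$. In particular, $\sord>\sexi$ whenever $\|K\|_\infty<1$.
\end{theorem}

The position of each plant front is a free parameter. We introduce the plants one at a time, each far behind its predecessors, and a spectral criterion forces each new consumer to attach. For the outer bound we examine the plant of $I$ that arrives last.

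The \emph{competition graph} has an arrow $i\to j$ whenever $b_{ij}>0$.

\begin{corollary}[The full window]\label{C1}
If the plants can be labeled so that $s_k\big(1-\sum_{j<k}b_{kj}\big)^{1/2}\ge\snec$ for every $k$, then
\[
\cS=[\sP,\snec).
\]
This holds whenever the competition graph has no directed cycle, and in particular for $N=1$. Conversely, if $\|K\|_\infty<1$, $s_1=\dots=s_N$, and the graph has a directed cycle, then $\sout<\snec$.
\end{corollary}

For the two-plant example of \cite[Section~6]{CHHLW} one has $s_1^2=16/3$, $s_2^2=10/3$ and $b_{12}=25/264$. The corollary applies with plant $2$ first and gives
\[
\cS=\big[2\sqrt{77/1200},\,2\sqrt{5/6}\big)\approx[0.507,\,1.826).
\]
The speeds previously known for this system were those in $(\sP,\sexi)\approx(0.507,0.550)$ and the value $2/3$.

The second theorem determines $\cS$ for weak competition, with cycles allowed.

\begin{theorem}[The exact window under weak competition]\label{T2}
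For every $M\ge1$ there is $\eps=\eps(M)\in(0,1)$, independent of $N$, with the following property. If all $d_i,D_i,r_i,e_i,\kappa_i$ lie in $[1/M,M]$ and
\begin{equation}\label{weak}
\|B\|_\infty\le\eps,\qquad (B^2)_{ik}\le\eps\,b_{ik}\quad\text{for all }i\ne k,
\end{equation}
then
\[
\boxed{\cS=[\sP,\sord)}.
\]
\end{theorem}

The second condition in \eqref{weak} says that direct competition dominates competition through a third plant. It holds for all small multiples of a matrix with positive off-diagonal entries. It cannot be omitted (Remark~\ref{R:needed}). For $N=2$ it is automatic, and
\[
\sord=\max\Bigg\{\min\bigg\{s_1,\ s_2\sqrt{\frac{1+\kappa_1-b_{21}}{1+\kappa_1-b_{12}b_{21}}}\bigg\},\
\min\bigg\{s_2,\ s_1\sqrt{\frac{1+\kappa_2-b_{12}}{1+\kappa_2-b_{12}b_{21}}}\bigg\}\Bigg\}.
\]
The difficulty in Theorem~\ref{T2} is that the last plant may overshoot the level $w_i(I)$. We prove a weighted integral inequality which shows that the overshoot is too weak to carry a consumer.

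One might now expect $\cS$ to be an interval for all coefficients. This is false, even under the hypothesis of \cite{CHHLW}.

\begin{theorem}[Gaps in the speed set]\label{T3}
For every integer $m\ge1$ and every $\eps>0$ there are coefficients with $N=3m$ and $\|K\|_\infty<\eps$ for which $\cS$ has at least $m+1$ connected components.
\end{theorem}

The mechanism is a delay. Close to its own limiting speed, one consumer falls far behind its plant. That plant then suppresses a second plant over a long stretch, which releases a third plant and allows the third consumer to attach. At slightly smaller speeds the stretch is too short.

We do not determine $\cS\cap[\sord,\sout)$ for general coefficients, and we do not know whether $\cS$ can be disconnected when $N=2$.

We close the introduction with the earlier work on which we build. For a prescribed plant profile, the consumer equation is a Fisher--KPP equation in a shifting environment. The use of a principal eigenvalue to decide persistence in such problems goes back to Berestycki, Diekmann, Nagelkerke and Zegeling \cite{BDNZ}; see also Fang, Lou and Wu \cite{FLW} and Berestycki and Fang \cite{BF}. Tang, Wu and Wu \cite{TWW} treat a resource that vanishes at one end and approaches its supremum at the other. Lemmas~\ref{L:nec} and~\ref{L:cons} are versions of these scalar results, which we prove in the form we need. Our Lyapunov function is Volterra's, weighted as in Goh \cite{Goh} and adapted to traveling waves as in Dunbar \cite{Dunbar}. The barriers in Section~\ref{S2} are standard and, away from the critical speed, essentially those used at the leading edge in \cite{CHHLW}. For a single prey--predator pair, Ducrot, Giletti and Matano \cite{DGM} describe when the predator keeps up with the prey in the Cauchy problem. The new ingredients here are the induction on the order of arrival, the inequality of Section~\ref{S5}, and the example of Section~\ref{S6}.

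\section{The traveling-wave system and upper--lower solutions for $s\ge\sP$}\label{S2}

Let $s>0$ and set
\[
\theta_i:=s^2/s_i^2 .
\]
A \emph{profile} is a solution $W=(U,V)$ of \eqref{tw} on $\R$ whose components take values in $[0,1]$. Each component is either positive or identically zero. We write $I(W)$ for the set of positive plants and $J(W)$ for the set of positive consumers. By Lemma~\ref{L:ode}, the first two derivatives of each component are bounded, and so is the logarithmic derivative of each positive component. The bounds depend only on $s$ and the coefficients. They provide all the compactness used below. Convergence of functions means locally uniform convergence.

We use the scalar method of upper and lower solutions in its usual form: a solution lies between any ordered pair of bounded, piecewise $C^2$ lower and upper solutions whose corners are convex and concave, respectively.

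\subsection{The spectral condition for a consumer}
Fix $i$ and omit it from the notation. For a continuous $p:\R\to[0,1]$, consider
\begin{equation}\label{cons}
DV''-sV'+eV(p-V)=0,\qquad 0\le V\le1,\qquad V(-\infty)=0,
\end{equation}
and define
\[
\Lambda(p):=\sup\Big\{\int_\R\Big(p\chi^2-\frac De\chi'^2\Big):\ \chi\in H^1(\R),\ \int_\R\chi^2=1\Big\}.
\]
Clearly $\Lambda(p)\le\sup p$. Wide test functions supported far to the right show that $\Lambda(p)\ge p(+\infty)$ when this limit exists.

\begin{lemma}\label{L:nec}
Suppose that $p\in L^1(-\infty,0)$ and that $V$ is a positive solution of \eqref{cons}. Then $V=O(e^{3s\xi/(4D)})$ as $\xi\to-\infty$, and $\theta<\Lambda(p)$.
\end{lemma}

\begin{proof}
Since $|V'|\le CV$, integration from $-\infty$ gives
\[
DV'(t)-sV(t)\ge-e\int_{-\infty}^tpV .
\]
Choose $\xi_0$ with $e\int_{-\infty}^{\xi_0}p\le s/4$. Given $\xi\le\xi_0$, let $t$ maximize $V$ on $(-\infty,\xi]$. Then $DV'(t)\ge\frac34sV(t)>0$, which forces $t=\xi$. Hence $DV'\ge\frac34sV$ on $(-\infty,\xi_0]$, and the decay follows.

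Consequently $\phi:=e^{-s\xi/(2D)}V$ and $\phi'$ decay exponentially at both ends. Multiplying the equation $\frac De\phi''+(p-V-\theta)\phi=0$ by $\phi$ and integrating, we get
\[
\int\Big(p\phi^2-\frac De\phi'^2\Big)=\int(\theta+V)\phi^2>\theta\int\phi^2 .\qedhere
\]
\end{proof}

\subsection{Upper solutions and the two scalar problems}
Let $s\ge\sP$, and let $\lambda_i$ be the smallest root of $d_i\lambda^2-s\lambda+r_i=0$. Put $\overline U_i(\xi)=1$ for $\xi\ge0$ and, for $\xi\le0$,
\[
\overline U_i(\xi):=\begin{cases}e^{\lambda_i\xi}&\text{if }s>2\sqrt{d_ir_i},\\ (1-\lambda_i\xi)e^{\lambda_i\xi}&\text{if }s=2\sqrt{d_ir_i}.\end{cases}
\]
This function is nondecreasing. Fix $0<\nu<\min_i\min\{\lambda_i/2,\,s/D_i\}$ and set $\overline V(\xi):=\min\{1,2e^{\nu\xi}\}$. Since $1+t\le2e^{t/2}$, we have $\overline U_i\le\overline V$. The same $\nu$ serves for all nearby speeds in $[\sP,\infty)$.

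\begin{lemma}[Consumer problem]\label{L:cons}
Let $0\le p\le\overline V$. If $\Lambda(p)>\theta$, then \eqref{cons} has a unique positive solution, which we denote by $\mathcal V[p]$. Otherwise its only solution is $\mathcal V[p]:=0$. Moreover, $\mathcal V[p]\le\overline V$, and $\mathcal V[p]$ depends continuously on $(p,s)$.
\end{lemma}

\begin{proof}
Nonexistence follows from Lemma~\ref{L:nec}, and uniqueness from Lemmas~\ref{L:nec} and~\ref{L:uniq}. Suppose that $\Lambda(p)>\theta$. On a sufficiently long bounded interval, $\frac De\partial^2+p$ has a Dirichlet principal eigenvalue $\mu>\theta$, with eigenfunction $\chi>0$. Let $\underline V:=ae^{s\xi/(2D)}\chi$, extended by zero. On that interval,
\[
D\underline V''-s\underline V'+e\underline V(p-\underline V)=e\underline V(\mu-\theta-\underline V).
\]
So $\underline V$ is a lower solution below $\overline V$ for small $a>0$. The function $\overline V$ is an upper solution because $D\nu\le s$ and $p\le\overline V$. This proves existence and the upper bound.

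Let $(p^n,s^n)\to(p,s)$. Any subsequential limit of $\mathcal V[p^n]$ lies below $\overline V$ and solves \eqref{cons}. If $\Lambda(p)\le\theta$, it is zero. If $\Lambda(p)>\theta$, then for a fixed small $a$ the function $ae^{s^n\xi/(2D)}\chi$ is a lower solution of the $n$th problem for all large $n$. By uniqueness it lies below $\mathcal V[p^n]$. The limit is therefore positive, and it equals $\mathcal V[p]$.
\end{proof}

\begin{lemma}[Plant problem]\label{L:plant}
Let $x\in[0,\infty)$, and let $g$ be continuous with $0\le g\le(1+\kappa)\overline V$. The problem
\[
dU''-sU'+rU(1-U-g)=0,\qquad 0<U\le\overline U(\cdot-x),\qquad \lim_{\xi\to-\infty}\frac{U(\xi)}{\overline U(\xi-x)}=1
\]
has a unique solution $\mathcal U[g,x]$. Set $\mathcal U[g,\infty]:=0$. Then $\mathcal U$ is continuous in $(g,x)$ for $x\in[0,\infty]$, and it is jointly continuous in $(g,x,s)$ for $s>\sP$.
\end{lemma}

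\begin{proof}
Uniqueness follows from Lemma~\ref{L:uniq}. Write $\zeta=\xi-x$ and $\mathcal L=d\partial^2-s\partial+r$. The function $\overline U(\zeta)$ is an upper solution. If $0\le\underline U\le\overline U(\zeta)$, then $\underline U+g\le C_xe^{\nu\zeta}$ with $C_x=2(2+\kappa)e^{\nu x}$. So for a lower solution it suffices that
\begin{equation}\label{lower}
\mathcal L\underline U\ge rC_xe^{\nu\zeta}\,\underline U\qquad\text{where }\underline U>0.
\end{equation}
If $s>2\sqrt{dr}$, choose $\eta\in(0,\nu]$ with $\gamma:=-d(\lambda+\eta)^2+s(\lambda+\eta)-r>0$, and take
\[
\underline U=\big(e^{\lambda\zeta}-Ae^{(\lambda+\eta)\zeta}\big)^+,\qquad A\ge1.
\]
Where $\underline U>0$ we have $\zeta<0$ and $\mathcal L\underline U=A\gamma e^{(\lambda+\eta)\zeta}$. If $s=2\sqrt{dr}$, take
\[
\underline U=\big(\lambda|\zeta|-A|\zeta|^{1/2}\big)e^{\lambda\zeta}\quad\text{for }\zeta<-(A/\lambda)^2,\qquad\underline U=0\quad\text{elsewhere}.
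\]
Where $\underline U>0$ we have $\mathcal L\underline U=\frac14dA|\zeta|^{-3/2}e^{\lambda\zeta}$. In both cases \eqref{lower} holds for large $A$, and $\underline U/\overline U\to1$ as $\zeta\to-\infty$. This proves existence.

The constants are independent of $g$. They can be chosen locally uniformly in $x<\infty$, and in $s$ when $s>\sP$. Continuity then follows from compactness and uniqueness. At $x=\infty$ it follows from the upper bound.
\end{proof}

\subsection{Profiles with prescribed plant positions}
For $x\in[0,\infty]^N$, let $\cW(s,x)$ be the set of pairs $(U,V)$ with $0\le U_i,V_i\le\overline V$ and
\begin{equation}\label{fix}
U_i=\mathcal U_i\Big[\kappa_iV_i+\sum_jb_{ij}U_j,\ x_i\Big],\qquad V_i=\mathcal V_i[U_i],\qquad i\in[N].
\end{equation}
Every $W\in\cW(s,x)$ is a profile that vanishes at $-\infty$. It satisfies $J(W)\subseteq I(W)=\{i:x_i<\infty\}$, and $i\in J(W)$ exactly when $\Lambda_i(U_i)>\theta_i$.

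\begin{proposition}\label{P:fix}
Let $s\ge\sP$ and $x\in[0,\infty]^N$.
\begin{enumerate}
\item[(a)] The set $\cW(s,x)$ is nonempty.
\item[(b)] Suppose that $J_0\subseteq J(W)$ for every $W\in\cW(s,x)$. Then the same holds in $\cW(s,x')$ for all $x'$ near $x$ in $[0,\infty]^N$. If $s>\sP$, it also holds in $\cW(s',x)$ for all $s'$ near $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
The right-hand sides of \eqref{fix} define a continuous self-map of the closed convex set $\{0\le U_i,V_i\le\overline V\}$ in the Fr\'echet space $C(\R;\R^{2N})$. Its image is uniformly Lipschitz, hence relatively compact. The Schauder--Tychonoff theorem gives (a).

If (b) fails, there are an index $j\in J_0$, parameters $(s^n,x^n)\to(s,x)$ of the stated kind, and profiles $W^n\in\cW(s^n,x^n)$ with $V_j^n\equiv0$. By Lemmas~\ref{L:cons} and~\ref{L:plant}, a subsequence converges to an element of $\cW(s,x)$ with $V_j\equiv0$. This is a contradiction.
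\end{proof}

\section{Asymptotic behavior and existence for $\sP\le s<\sord$}\label{S3}

Let $y>0$ solve $dy''-sy'+ryh=0$, and let $\bar y>0$ be a constant. Direct differentiation shows that
\begin{equation}\label{ell}
\ell(y;\bar y):=\frac sr\Big(y-\bar y-\bar y\log\frac y{\bar y}\Big)-\frac dr(y-\bar y)\frac{y'}y
\qquad\text{satisfies}\qquad
\ell'=(y-\bar y)h-\frac{d\bar y}r\Big(\frac{y'}y\Big)^2 .
\end{equation}
We apply this to each component of a profile, with $(d,r)=(d_j,r_j)$ for plants and $(d,r)=(D_j,e_j)$ for consumers.

\begin{lemma}[Convergence behind the front]\label{L:conv}
Let $W$ be a profile with $I=I(W)$ and $J=J(W)\subseteq I$. As $\xi\to+\infty$, we have $U_j\to u_j^{I,J}$ for $j\in I$ and $V_j\to u_j^{I,J}$ for $j\in J$.
\end{lemma}

\begin{proof}
Let $\omega:=\sum_{n\ge0}(B^{\mathsf T})^n\mathbf 1$, which converges by \eqref{H}. Then $\omega_k\ge1$ and $\sum_j\omega_jb_{jk}=\omega_k-1$. For $X\in\R^N$,
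\[
\sum_{j,k}\omega_jb_{jk}|X_jX_k|\le\frac12\sum_j\omega_jX_j^2+\frac12\sum_k(\omega_k-1)X_k^2=\sum_j\omega_jX_j^2-\frac12|X|^2 .
\]
Write $u=u^{I,J}$. Put $X_j=U_j-u_j$ for $j\in I$, $X_j=0$ otherwise, and $Y_j=V_j-u_j$ for $j\in J$. Define
\[
L:=\sum_{j\in I}\omega_j\ell(U_j;u_j)+\sum_{j\in J}\omega_j\kappa_j\ell(V_j;u_j).
\]
The terms $X_jY_j$ cancel when we apply \eqref{ell}, so
\begin{equation}\label{lyap}
L'\le-\sum_j\omega_jX_j^2-\sum_{j,k}\omega_jb_{jk}X_jX_k-\sum_{j\in J}\omega_j\kappa_jY_j^2\le-\frac12|X|^2-\sum_{j\in J}\kappa_jY_j^2 .
\end{equation}
The logarithmic derivatives are bounded, so $L$ is bounded below. Thus $X$ and $Y$ belong to $L^2(0,\infty)$. Being Lipschitz, they tend to zero.
\end{proof}

Suppose that $W\in\cW(s,x)$, $I=I(W)$ and $J=J(W)$. If $V_i\equiv0$, then $U_i(+\infty)\le\Lambda_i(U_i)\le\theta_i$. Hence
\begin{equation}\label{sat}
u_i^{I,J}\le\theta_i\qquad\text{for every }i\in I\setminus J .
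\end{equation}

\begin{proof}[Proof of the first inclusion in \eqref{window}]
Let $\sP\le s<\sord$. After relabeling, $\theta_k<w_k([k])$ for all $k\in[N]$. We construct positions $x^k$, with $x_i^k<\infty$ exactly when $i\le k$, such that
\[
J(W)=[k]\qquad\text{for every }W\in\cW(s,x^k).
\]
Start with $x^0=(\infty,\dots,\infty)$ and $[0]=\varnothing$. Given $x^{k-1}$, obtain $x^k$ by replacing its $k$th entry with a large finite number. By Proposition~\ref{P:fix}(b), every $W\in\cW(s,x^k)$ then satisfies $[k-1]\subseteq J(W)\subseteq[k]$. If $J(W)=[k-1]$, then \eqref{sat} gives $w_k([k])\le\theta_k$, which is false. This completes the induction.

By Proposition~\ref{P:fix}(a), there is a profile $W\in\cW(s,x^N)$. All its components are positive and vanish at $-\infty$, and it tends to $E^*$ by Lemma~\ref{L:conv}.
\end{proof}

\section{Nonexistence for $s\ge\sout$}\label{S4}

Let $(U,V)$ be a wave of speed $s$. By \cite[Theorem~1.2 and Remark~4.1]{CHHLW}, no positive solution of \eqref{tw} with $s<\sP$ tends to $0$ at $-\infty$; this requires no smallness of $K$. Hence $s\ge\sP$.

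If $\sup U_i>1$, the supremum is attained, and \eqref{tw} gives $U_i''>0$ there. This is impossible, so $U_i\le1$. In the same way $V_i\le1$, so every wave is a profile. Near $-\infty$ we have $\frac12r_iU_i\le(sU_i-d_iU_i')'$, and therefore $U_i\in L^1(-\infty,0)$. Lemma~\ref{L:nec} now yields
\begin{equation}\label{nec}
\theta_i<\Lambda_i(U_i)\le\sup U_i,\qquad i\in[N].
\end{equation}
This already gives the bound $s<\snec$ of \cite{CHHLW}, without the center-manifold analysis used there.

\begin{lemma}\label{L:return}
If $\sigma_j>0$, there is $t_j\in\R$ such that $U_j<\sigma_j$ on $(-\infty,t_j)$ and $U_j\ge\sigma_j$ on $[t_j,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{equil}, $U_j(+\infty)=u_j^*>\sigma_j$. Let $t_j$ be the first point where $U_j=\sigma_j$. If $U_j$ later drops below $\sigma_j$, it has a local minimum below $\sigma_j$. At that point \eqref{tw} gives $d_jU_j''\le-r_jU_j(\sigma_j-U_j)<0$, a contradiction.
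\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T1}]
Put $t_j=-\infty$ when $\sigma_j\le0$. Given a nonempty set $I$, choose $i\in I$ with the largest $t_i$. We claim that
\begin{equation}\label{last}
\sup U_i\le1-\sum_{j\in I}b_{ij}\sigma_j^+ .
\end{equation}
If the supremum is not attained, it equals $u_i^*$, and \eqref{last} follows from \eqref{equil} and $u_j^*\ge\sigma_j^+$. Suppose it is attained at $\xi_0$. Then $U_i(\xi_0)\ge u_i^*>\sigma_i$, so $\xi_0\ge t_i\ge t_j$ and $U_j(\xi_0)\ge\sigma_j^+$ for all $j\in I$. The plant equation at $\xi_0$ gives \eqref{last}. Combining \eqref{last} with \eqref{nec}, we obtain $s<\sout$.

Singletons in \eqref{sout} show that $\sout\le\snec$. The bound $w_i(I)\ge\sigma_i+\kappa_i$ gives the stated lower bound for $\sord$. Finally, $\sord$ and $\sout$ do not involve $d_i$ or $r_i$. Choosing these so that $\sP<\sord$, we read off $\sord\le\sout$ from \eqref{window}.
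\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Since $w_k([k])\ge1-\sum_{j<k}b_{kj}$, the hypothesis gives $\sord\ge\snec$, and Theorem~\ref{T1} applies. An acyclic graph can be labeled so that $b_{kj}=0$ for $j<k$. For the converse, all $\sigma_j$ are positive, and we take $I$ in \eqref{sout} to be the vertex set of a cycle.
\end{proof}

\section{Nonexistence for $s\ge\sord$ under weak competition}\label{S5}

Assume the hypotheses of Theorem~\ref{T2}. In this section $c$ and $C$ denote positive constants that depend only on $M$, and $\eps$ is small in terms of $M$. Every wave has $2/M\le s\le2M$, so its logarithmic derivatives are bounded by $C$.

\begin{proposition}\label{P:last}
For every wave and every nonempty $I\subseteq[N]$, there is $i\in I$ with $\theta_i<w_i(I)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $s\in\cS$. Apply Proposition~\ref{P:last} to $[N]$ and call the resulting index $\pi(N)$. Apply it to $[N]\setminus\{\pi(N)\}$ to obtain $\pi(N-1)$, and continue in this way. The permutation $\pi$ shows that $s<\sord$. The remaining assertions are contained in Theorem~\ref{T1}.
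\end{proof}

We prove the proposition by contradiction. Suppose that a wave satisfies $\theta_j\ge w_j(I)\ge1-\eps$ for all $j\in I$. Set
\[
\eta:=\frac1{4(M+1)},\qquad\text{so that}\qquad\frac1{1+\kappa_j}\le1-4\eta,
\]
and assume $\eps\le\eta/2$. By \eqref{nec}, $\sup U_j>1-\eta$ for $j\in I$. Let $a_j$ be the first point where $U_j=1-\eta$, and \emph{choose $i\in I$ with the largest $a_i$}. We shall show that $\Lambda_i(U_i)\le w_i(I)$, contrary to \eqref{nec}.

Put $J=I\setminus\{i\}$, $u=u^{I,J}$ and $w=u_i=w_i(I)$, and set $u_k=0$ for $k\notin I$. Then $w\ge1-\eps$, and $c\le u_j\le1-4\eta$ for $j\in J$. Define
\[
X_k:=U_k-u_k,\qquad f_k:=\sum_lb_{kl}X_l\quad(k\in[N]),\qquad R_j:=(1+\kappa_j)X_j+f_j\quad(j\in J).
\]
By \eqref{weak} and the Cauchy--Schwarz inequality,
\begin{equation}\label{fbound}
|f_k|\le\eps,\qquad f_k^2\le\eps\sum_lb_{kl}X_l^2 .
\end{equation}

\begin{lemma}[Weighted inequality for an earlier pair]\label{L:pair}
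For $j\in J$ and $\chi\in H^1(\R)$,
\[
\int_\R R_j\chi^2\ge c\int_\R X_j^2\chi^2-C\int_\R\big(\chi'^2+f_j^2\chi^2\big)-C\int_{-\infty}^{a_j}\chi^2 .
\]
\end{lemma}

\begin{proof}
We omit the index $j$ and put
\[
Y:=V-u,\qquad q:=U'/U,\qquad\tilde q:=V'/V,\qquad Z:=X^2+Y^2+q^2+\tilde q^2\le C.
\]
Dividing the two equations of the pair by $U$ and $V$ gives
\begin{equation}\label{ricc}
\frac{sq-dq'-dq^2}r=-(X+\kappa Y+f),\qquad\frac{s\tilde q-D\tilde q'-D\tilde q^2}e=X-Y .
\end{equation}
Let $[a,z]$ be the largest interval starting at $a$ on which $U\ge1-\eta$. It is bounded because $U(+\infty)\le1-4\eta$. Moreover, $U(z)=1-\eta$ and $U'(z)\le0$.

\medskip\noindent\emph{Step 1: the consumer is present at $z$.}
We have $U(1-U)\ge0$ everywhere and $U(1-U)\ge c$ on $[z,z+c]$. Also $V(z+t)\le V(z)e^{Ct}$ for $t\ge0$. Lemma~\ref{L:ode}(i) therefore gives
\[
0\ge\frac drU'(z)\ge c-C\eps-C\int_0^\infty e^{-ct}\min\{1,V(z)e^{Ct}\}\,dt .
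\]
The last integral tends to zero with $V(z)$. For small $\eps$ we conclude that $V(z)\ge c$.

\medskip\noindent\emph{Step 2: both species persist after $z$.}
Let $L:=\ell(U;u)+\kappa\ell(V;u)$. By \eqref{ell},
\begin{equation}\label{Lprime}
L'=-X^2-\kappa Y^2-Xf-\frac{du}rq^2-\frac{\kappa Du}e\tilde q^2\le-cZ+\frac12f^2 .
\end{equation}
We also have $c\log\frac1{UV}-C\le L\le C\log\frac1{UV}+C$. If $L$ exceeds a suitable constant, then $\min\{U,V\}\le u/2$, so $Z\ge u^2/4$, and \eqref{Lprime} gives $L'<0$ for small $\eps$. Since $L(z)\le C$ by Step~1, it follows that $L\le C$ on $[z,\infty)$. Hence $U,V\ge c$ and $|L|\le CZ$ on $[z,\infty)$.

\medskip\noindent\emph{Step 3: the integral over $[z,\infty)$.}
Define
\[
F_0:=-\frac1r\Big(s\log\frac Uu-dq\Big)+\frac\kappa e\Big(s\log\frac Vu-D\tilde q\Big).
\]
Since $R=(X+\kappa Y+f)+\kappa(X-Y)$, the identities \eqref{ricc} give
\[
R=F_0'+\frac drq^2-\frac{\kappa D}e\tilde q^2\ge F_0'-CZ .
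\]
Let $F:=F_0+\gamma L$, where $\gamma$ is large and depends only on $M$. By \eqref{Lprime},
\[
R\ge F'+2Z-Cf^2 .
\]
By Step~2, $F^2\le CZ\le C$ on $[z,\infty)$, so $2|F\chi\chi'|\le Z\chi^2+C\chi'^2$ there. Integration by parts yields
\begin{equation}\label{right}
\int_z^\infty R\chi^2\ge\int_z^\infty\big(Z-Cf^2\big)\chi^2-C\int_z^\infty\chi'^2-C\chi(z)^2 .
\end{equation}

\medskip\noindent\emph{Step 4: the integral over $(-\infty,z]$.}
On $[a,z]$ we have $X\ge3\eta$, hence $R\ge2\eta$. On $(-\infty,a]$ we have $R\ge-C$. Thus
\[
\int_{-\infty}^zR\chi^2\ge2\eta\int_{-\infty}^z\chi^2-C\int_{-\infty}^a\chi^2 .
\]
The boundary term in \eqref{right} satisfies
\[
C\chi(z)^2=2C\int_{-\infty}^z\chi\chi'\le\eta\int_{-\infty}^z\chi^2+\frac{C^2}\eta\int_{-\infty}^z\chi'^2 .
\]
Adding these estimates and using $X^2\le\min\{1,Z\}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:last}]
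We continue with the notation above.

\medskip\noindent\emph{Step 1: a linear combination of the earlier pairs.}
If $0\le\alpha_j\le b_{ij}$ for $j\in J$, then \eqref{weak} gives
\begin{equation}\label{two}
0\le\sum_{j\in J}\alpha_jb_{jk}\le\eps b_{ik}\qquad(k\ne i).
\end{equation}
So the map $\alpha\mapsto\big((b_{ik}-\sum_j\alpha_jb_{jk})/(1+\kappa_k)\big)_{k\in J}$ sends the box $\prod_{k\in J}[0,b_{ik}]$ into itself. Let $\alpha$ be a fixed point. Then
\[
(1+\kappa_k)\alpha_k+\sum_{j\in J}\alpha_jb_{jk}=b_{ik},\qquad cb_{ik}\le\alpha_k\le b_{ik}\qquad(k\in J).
\]
Set $\beta:=\sum_{j\in J}\alpha_jb_{ji}\in[0,\eps^2]$. For $k\notin I$ we have $X_k=U_k\ge X_k^2$. Using \eqref{two}, we obtain
\begin{equation}\label{comb}
f_i+\beta X_i=\sum_{j\in J}\alpha_jR_j+\sum_{k\notin I}\Big(b_{ik}-\sum_{j\in J}\alpha_jb_{jk}\Big)X_k\ge\sum_{j\in J}\alpha_jR_j+\frac12\sum_{k\notin I}b_{ik}X_k^2 .
\end{equation}
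Let $Q:=\sum_kb_{ik}X_k^2$. By \eqref{fbound} and \eqref{weak},
\[
\sum_{j\in J}\alpha_jf_j^2\le\eps\sum_k(B^2)_{ik}X_k^2\le\eps^2Q+\eps^3X_i^2 .
\]
The choice of $i$ gives $X_i\le-\eta/2$ on $(-\infty,a_j]$ for every $j\in J$, so $\int_{-\infty}^{a_j}\chi^2\le C\int X_i^2\chi^2$. Finally, $\sum_j\alpha_j\le\eps$. Lemma~\ref{L:pair} and \eqref{comb} therefore imply, for small $\eps$,
\begin{equation}\label{main}
\int(f_i+\beta X_i)\chi^2\ge c\int Q\chi^2-C\eps\int\big(\chi'^2+X_i^2\chi^2\big)\qquad\text{for all }\chi\in H^1(\R).
\end{equation}

\medskip\noindent\emph{Step 2: the equation of the last plant.}
We have
\[
\frac{sX_i'-d_iX_i''}{r_i}=-U_i(X_i+\kappa_iV_i+f_i)\le-(w+X_i)(X_i+f_i).
\]
Since $|X_if_i|\le\frac12X_i^2+\frac\eps2Q$, this gives
\begin{equation}\label{Xi}
\frac{sX_i'-d_iX_i''}{r_i}+w(1-\beta)X_i\le-P,\qquad P:=w(f_i+\beta X_i)+\frac12X_i^2-\frac\eps2Q .
\end{equation}
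For small $\eps$, inequality \eqref{main} shows that
\begin{equation}\label{P}
\int P\chi^2\ge-C\eps\int\chi'^2\qquad\text{for all }\chi\in H^1(\R).
\end{equation}

\medskip\noindent\emph{Step 3: averaging over translations.}
By \eqref{Xi} and Lemma~\ref{L:ode}(iii), $w(1-\beta)X_i\le-\Gamma*P$ for a probability density $\Gamma$. Applying \eqref{P} to the translates of $\chi$, we find
\[
w(1-\beta)\int X_i\chi^2\le-\int\Gamma(y)\int P(\xi)\chi(\xi+y)^2\,d\xi\,dy\le C\eps\int\chi'^2 .
\]
For small $\eps$ this gives $\int(U_i-w)\chi^2\le\frac{D_i}{e_i}\int\chi'^2$ for every $\chi\in H^1(\R)$. Hence $\Lambda_i(U_i)\le w\le\theta_i$, which contradicts \eqref{nec}.
\end{proof}

\section{A Speed Set with Gaps}\label{S6}

We first isolate the delay mechanism.

\begin{lemma}\label{L:top}
Let $N=3$. Assume that $b_{21}=b_{23}=0$, $\sP<1=s_2<s_1$, and $s_3^{-2}<u_3^{[3],\{1\}}$. Then $\cS$ contains an interval $(\beta,1)$ with $\beta<1$.
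\end{lemma}

\begin{proof}
First take $s=1$, so that $\theta_1<1=\theta_2$ and $\theta_3=s_3^{-2}$. By \eqref{sat}, every profile in $\cW(1,(0,\infty,\infty))$ has $V_1>0$. By Proposition~\ref{P:fix}(b), the same is true in $\cW(1,x)$ for some $x$ with finite entries. Each profile in $\cW(1,x)$ has $V_2\equiv0$, since $\Lambda_2(U_2)\le1=\theta_2$. It has $V_3>0$, since otherwise \eqref{sat} gives $u_3^{[3],\{1\}}\le\theta_3$.

Now let $s<1$ be close to $1$. By Proposition~\ref{P:fix}, the set $\cW(s,x)$ is nonempty and its elements have $V_1,V_3>0$. They also have $V_2>0$ by \eqref{sat}, because $u_2^{[3],\{1,3\}}=1>\theta_2$. By Lemma~\ref{L:conv} they are waves.
\end{proof}

At a fixed speed below the limiting one, the delay is bounded.

\begin{lemma}\label{L:lag}
Let $N=1$, $u=1/(1+\kappa)$ and $0<s<2\sqrt{De}$. There is a constant $C$ such that every wave of speed $s$ satisfies $\int_\R\big((U-u)^+\big)^2\le C$.
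\end{lemma}

\begin{proof}
If $U<u$ everywhere, there is nothing to prove. Otherwise translate the wave so that $0$ is the first point where $U=u$. We claim that $V(0)$ is bounded away from zero over all such waves.

Suppose that $V^n(0)\to0$. The bound on logarithmic derivatives gives $V^n\to0$. Along a subsequence, $U^n\to U$ and $V^n/V^n(0)\to\widetilde V>0$. The pair $(U,0)$ is a profile with $U(0)=u$, so $U(+\infty)=1$ by Lemma~\ref{L:conv}. The positive function $\phi=e^{-s\xi/(2D)}\widetilde V$ solves $\frac De\phi''+(U-\theta)\phi=0$. Since $U-\theta\to1-\theta>0$, Sturm's comparison theorem forces $\phi$ to vanish somewhere. This proves the claim.

Thus the function $L$ in \eqref{lyap} has a uniform upper bound at $0$. It also has a uniform lower bound on $\R$. Integrating \eqref{lyap} over $(0,\infty)$ completes the proof.
\end{proof}

\begin{proposition}\label{P:gap}
For each $\rho\in(0,1/4]$ there are a system with $N=3$ and $\|K\|_\infty\le2\rho$, and numbers $\sqrt{1-2\rho}\le\gamma\le\beta<1$, such that
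\[
\big[\tfrac12,\sqrt{1-2\rho}\,\big)\cup(\beta,1)\subseteq\cS\subseteq\big[\tfrac12,1\big)\setminus\{\gamma\}.
\]
\end{proposition}

\begin{proof}
Put $\delta=\rho^2/8$ and $u=1/(1+\rho)$. Since $1-\rho+\rho^2-u=\rho^3/(1+\rho)>2\rho\delta$, we may fix $\vartheta$ with
\begin{equation}\label{vartheta}
u+2\rho\delta<\vartheta<1-\rho+\rho^2 .
\end{equation}
Take
\[
K=\begin{pmatrix}\delta&\rho&\delta\\0&\rho&0\\\rho&0&\delta\end{pmatrix}.
\]
For parameters $\eta\in(0,1/2)$ and $\tau>0$, choose
\[
\begin{array}{c|cccc|c}
i&d_i&r_i&D_i&e_i&s_i\\\hline
1&1/16&1&(1+\eta)^2/4&1&1+\eta\\
2&\tau/16&1/\tau&\tau/4&1/\tau&1\\
3&1/16&1&1/(4\vartheta)&1&\vartheta^{-1/2}
\end{array}
\]
Then $\sP=1/2$ and $\snec=1$, and Theorem~\ref{T1} gives $[\frac12,\sqrt{1-2\rho})\subseteq\cS\subseteq[\frac12,1)$.

\medskip\noindent\emph{Step 1: speeds near $1$ are admissible.}
In the equilibrium $u^{[3],\{1\}}$ we have $u_2=1$, hence $u_1\le1-\rho$ and
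\[
u_3=1-\rho u_1\ge1-\rho+\rho^2>\vartheta=s_3^{-2}.
\]
For every choice of $\eta$ and $\tau$, Lemma~\ref{L:top} provides $\beta<1$ with $(\beta,1)\subseteq\cS$.

\medskip\noindent\emph{Step 2: the choice of $\tau$.}
The second pair is unaffected by the others, and $\tau$ acts on it by the dilation $\xi\mapsto\xi/\tau$. By Lemma~\ref{L:lag}, we can choose $\tau=\tau(\eta)$ so small that every wave of speed $1-\eta$ satisfies
\begin{equation}\label{narrow}
\int_\R\big((U_2-u)^+\big)^2\le\eta .
\end{equation}
We claim that $1-\eta\notin\cS$ for small $\eta$. The proposition then follows with $\gamma=1-\eta$.

Suppose instead that waves $(U^n,V^n)$ of speed $1-\eta_n$ exist for a sequence $\eta_n\to0$. The logarithmic derivatives of $U_1^n$ and $U_3^n$ are bounded uniformly in $n$. By \eqref{nec}, there are points $a_n$ and $y_n$ with
\[
U_1^n(a_n)\to1,\qquad\liminf_{n\to\infty}U_3^n(y_n)\ge\vartheta .
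\]
Let $t_1^n$ and $t_3^n$ be the points given by Lemma~\ref{L:return}. Since $\sigma_1<1$ and $\sigma_3<\vartheta$, we have $a_n\ge t_1^n$ and $y_n\ge t_3^n$ for large $n$.

\medskip\noindent\emph{Step 3: plant $3$ arrives long after plant $1$.}
Apply Lemma~\ref{L:ode}(iii) with $m=1$ to $1-U_1^n$. This gives
\[
1-U_1^n=\Gamma^n*\Big[(1-U_1^n)^2+U_1^n\big(\delta V_1^n+\rho U_2^n+\delta U_3^n\big)\Big]\ge\delta\,\Gamma^n*(U_1^nU_3^n).
\]
The kernels $\Gamma^n$ have a uniform positive lower bound on $[-1,1]$. Evaluating at $a_n$ and using the bounds on logarithmic derivatives, we get $U_3^n(a_n)\to0$. Since $U_3^n(t_3^n)=\sigma_3$, the same bounds give $t_3^n-a_n\to+\infty$. Therefore $y_n-t_1^n\to+\infty$.

\medskip\noindent\emph{Step 4: plant $3$ stays too low.}
Along a subsequence, $U_1^n(y_n+\cdot)$ and $U_3^n(y_n+\cdot)$ converge to functions $U_1$ and $U_3$. They satisfy $U_3(0)\ge\vartheta$ and, by Step~3, $U_1\ge\sigma_1>0$ on $\R$.

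Put $\mu:=1-\rho u-2\delta=u-2\delta$. Lemma~\ref{L:ode}(iii) with $m=2$ gives
\[
2U_1^n\ge\widetilde\Gamma^n*\big[U_1^n(2+\mu-U_1^n)\big]-\rho\,\widetilde\Gamma^n*(U_2^n-u)^+ .
\]
The kernels converge in $L^1\cap L^2$ to a probability density $\widetilde\Gamma$, and the last term tends to zero uniformly by \eqref{narrow}. Hence $2U_1\ge\widetilde\Gamma*[U_1(2+\mu-U_1)]$. The function $y(2+\mu-y)$ is increasing on $[0,1]$, so $y_0:=\inf U_1>0$ satisfies $2y_0\ge y_0(2+\mu-y_0)$. Thus $U_1\ge\mu$.

The equation for plant $3$ now gives $2U_3\le\widetilde\Gamma*[U_3(3-\rho\mu-U_3)]$. Taking the supremum in the same way, we obtain
\[
\sup U_3\le1-\rho\mu=u+2\rho\delta<\vartheta .
\]
This contradicts $U_3(0)\ge\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Apply Proposition~\ref{P:gap} successively with parameters $\rho_1>\dots>\rho_m$, obtaining numbers $\alpha_l:=\sqrt{1-2\rho_l}\le\gamma_l\le\beta_l<1$. Choose $2\rho_1<\eps$, and choose each $\rho_{l+1}$ so small that $\alpha_{l+1}>\beta_l$. Combine the $m$ systems into one system with block-diagonal $K$. Its speed set is the intersection of the $m$ speed sets. It therefore contains the nonempty intervals
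\[
[\tfrac12,\alpha_1),\quad(\beta_1,\alpha_2),\quad\dots,\quad(\beta_{m-1},\alpha_m),\quad(\beta_m,1),
\]
and it omits the points $\gamma_1,\dots,\gamma_m$ that separate them.
\end{proof}

\begin{remark}\label{R:needed}
Theorem~\ref{T2} fails without the second condition in \eqref{weak}. Take $N=3$, $\kappa_i=r_i=e_i=1$, $d_i=1/16$ and $s_2=1$. Let $b_{12}=b_{13}=b_{31}=\rho$ be small, and let the other $b_{ij}$ vanish. When consumer $1$ is present and consumer $3$ is absent, \eqref{equil} gives
\[
(2-\rho^2)u_3=2-\rho+\rho^2u_2 .
\]
The values $u_2=0,\frac12,1$ yield $w_3(\{1,3\})<w_3([3])<u_3^{[3],\{1\}}$. Choose $s_3^{-2}$ strictly between the last two numbers. Choose $s_1>1$ so close to $1$ that $s_1^2w_1(I)<1$ whenever $\{1,3\}\subseteq I$. In any ordering, the later of the indices $1$ and $3$ contributes a term less than $1$ to \eqref{sord}. So $\sord<1$, whereas $\sup\cS=1$ by Lemma~\ref{L:top}. As $\rho\to0$, all $d_i,D_i,r_i,e_i,\kappa_i$ remain in a fixed compact subset of $(0,\infty)$.
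\end{remark}

\appendix

\section{Equilibria of subcommunities}\label{appA}

\begin{lemma}
Under \eqref{H}, system \eqref{equil} has a unique solution, and for $i\in I$,
\[
0<\frac{1-\sum_{j\in I}b_{ij}}{1+\kappa_i\mathbf 1_J(i)}\le u_i^{I,J}\le\frac1{1+\kappa_i\mathbf 1_J(i)} .
\]
\end{lemma}

\begin{proof}
The map $u\mapsto\big((1-\sum_{j\in I}b_{ij}u_j)/(1+\kappa_i\mathbf 1_J(i))\big)_{i\in I}$ is a contraction of $\R^I$ in the maximum norm. It sends $[0,1]^I$ into the box defined by the stated bounds.
\end{proof}

\section{Two lemmas on scalar equations}

\begin{lemma}\label{L:ode}
Let $d,s>0$. Suppose that $y\in C^2(\R)$ and $F:=sy'-dy''$ are bounded.
\begin{enumerate}
\item[(i)] We have $dy'(\xi)=\int_0^\infty e^{-st/d}F(\xi+t)\,dt$. In particular, $y'$ and $y''$ are bounded.
\item[(ii)] If $y>0$ and $|F|\le Ay$, then $|y'/y|\le s/d+\sqrt{A/d}$.
\item[(iii)] For $m>0$, we have $my=\Gamma*(F+my)$. Here $\Gamma$ is the probability density proportional to $\min\{e^{\mu_-\xi},e^{\mu_+\xi}\}$, and $\mu_-<0<\mu_+$ are the roots of $d\mu^2-s\mu-m=0$.
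\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $d(e^{-s\xi/d}y')'=-e^{-s\xi/d}F$, so $e^{-s\xi/d}y'$ has a limit at $+\infty$. This limit is zero because $y$ is bounded. Now integrate over $(\xi,\infty)$.

(ii) The function $q=y'/y$ satisfies $q'\le-q^2+(s/d)|q|+A/d$. If $|q(\xi_0)|$ exceeds the stated bound, there is $c>0$ such that $q'\le-cq^2$ wherever $|q|\ge|q(\xi_0)|$. Then $q$ blows up at a finite point to the left of $\xi_0$ if $q(\xi_0)>0$, and to the right if $q(\xi_0)<0$. This is impossible.

(iii) The function $\Gamma/m$ is the Green function of $-d\partial^2+s\partial+m$, and this operator has no nonzero bounded null solution.
\end{proof}

\begin{lemma}\label{L:uniq}
Let $d,r,s>0$, and let $a$ be bounded and continuous. Let $y_1,y_2$ be positive bounded solutions of $dy''-sy'+ry(a-y)=0$ on $\R$. If $y_1/y_2\to1$ or $e^{-s\xi/d}y_1y_2\to0$ as $\xi\to-\infty$, then $y_1=y_2$.
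\end{lemma}

\begin{proof}
The function $H:=e^{-s\xi/d}(y_1'y_2-y_1y_2')$ satisfies
\[
dH'=re^{-s\xi/d}y_1y_2(y_1-y_2),\qquad|H|\le Ce^{-s\xi/d}y_1y_2,
\]
where the bound comes from Lemma~\ref{L:ode}(ii). Suppose that $(\alpha,\beta)$ is a component of $\{y_1>y_2\}$. On it $H$ is strictly increasing, and $H(\beta-)\le0$ whether or not $\beta$ is finite. Hence $H<0$ there, and $y_1/y_2$ is strictly decreasing and larger than $1$. This is impossible if $y_1/y_2\to1$ at $\alpha$, which covers finite $\alpha$ and the first alternative. In the remaining case $\alpha=-\infty$ and $H(-\infty)=0$, which is impossible for a negative increasing function. So $y_1\le y_2$, and equality follows by symmetry.
\end{proof}

\begin{thebibliography}{CHHLW26}

\bibitem[BDNZ09]{BDNZ} H.~Berestycki, O.~Diekmann, C.~J.~Nagelkerke and P.~A.~Zegeling, \emph{Can a species keep pace with a shifting climate?}, Bull. Math. Biol. \textbf{71} (2009), 399--429.

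\bibitem[BF18]{BF} H.~Berestycki and J.~Fang, \emph{Forced waves of the Fisher--KPP equation in a shifting environment}, J. Differential Equations \textbf{264} (2018), 2157--2183.

\bibitem[CHHLW26]{CHHLW} C.-C.~Chen, T.-Y.~Hsiao, L.-C.~Hung, H.~Li and S.-C.~Wang, \emph{Propagation-window bounds in degenerate plant-consumer reaction-diffusion systems}, arXiv:2607.25149 (2026).

\bibitem[CHW25]{CHW} C.-C.~Chen, T.-Y.~Hsiao and S.-C.~Wang, \emph{Savanna dynamics with grazing, browsing, and migration effects}, arXiv:2501.06549 (2025).

\bibitem[DGM19]{DGM} A.~Ducrot, T.~Giletti and H.~Matano, \emph{Spreading speeds for multidimensional reaction-diffusion systems of the prey-predator type}, arXiv:1907.02592 (2019).

\bibitem[Dun84]{Dunbar} S.~R.~Dunbar, \emph{Traveling wave solutions of diffusive Lotka--Volterra equations: a heteroclinic connection in $\R^4$}, Trans. Amer. Math. Soc. \textbf{286} (1984), 557--594.

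\bibitem[FB00]{FB} W.~F.~Fagan and J.~G.~Bishop, \emph{Trophic interactions during primary succession: herbivores slow a plant reinvasion at Mount St.~Helens}, Amer. Natur. \textbf{155} (2000), 238--251.

\bibitem[FLW16]{FLW} J.~Fang, Y.~Lou and J.~Wu, \emph{Can pathogen spread keep pace with its host invasion?}, SIAM J. Appl. Math. \textbf{76} (2016), 1633--1657.

\bibitem[Goh77]{Goh} B.~S.~Goh, \emph{Global stability in many-species systems}, Amer. Natur. \textbf{111} (1977), 135--143.

\bibitem[OL01]{OL} M.~R.~Owen and M.~A.~Lewis, \emph{How predation can slow, stop or reverse a prey invasion}, Bull. Math. Biol. \textbf{63} (2001), 655--684.

\bibitem[TWW26]{TWW} Z.~Tang, S.-L.~Wu and Y.~Wu, \emph{Existence and spatial decay of forced waves for the Fisher-KPP equation with a degenerate shifting environment}, arXiv:2602.04180 (2026).

\end{thebibliography}

\end{document}
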